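\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimal correlation-based discretization of continuous variables\\ for sparsely connected annealing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous variables must be discretized before an annealing machine can optimize them, and the machine has few spins to spare. Furue \textit{et al.} saved about 20\% of the binary variables in linear regression by letting correlated pairs share bits. They assumed a fully connected machine and gave no error guarantee. We determine how many spins are needed when the couplers are local in $\nu=2$ or $3$ dimensions. We propose a discretization with guaranteed accuracy that uses $O(\sum_iK_i^{\nu/(\nu-1)})$ spins, where $K_i$ is an explicit bit length for the $i$-th principal direction. We prove that this is optimal, up to constant factors in size and error, among all formulations whose coefficients are affine in the data and whose ground-state energy approximates the minimum cost. We also treat formulations that use no correlations. For $D$ variables with $K\ge3\log_2D+O(1)$ bits, they need $\Theta(D^2K^2)$ spins in two dimensions, so correlations save a factor of order $D$. In three dimensions, we reduce the $\Theta(D^2K^2)$ spins of minor embedding to $O((DK)^{3/2}+D^2K^{1+\eta})$ for any $\eta>0$, which is nearly optimal.
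\end{abstract}

\maketitle

\section{Introduction}

Annealing machines search for the ground state of a quadratic unconstrained binary optimization (QUBO) problem. A problem with continuous variables reaches such a machine through a binary expansion. For linear regression with $D$ parameters and $K$ bits per parameter, the expansion gives a dense QUBO formulation with $DK$ binary variables \cite{borle,date}. This number soon exceeds the size of the machine.

Furue, Konoshima, Tamura, and Ohkubo proposed to exploit correlations \cite{furue}. They estimate the correlations from a short Monte Carlo run and let strongly correlated pairs share their leading bits. In their experiment, about 20\% of the binary variables were removed with little loss of accuracy. They left two issues open: how to combine variables beyond pairs, and how to treat loosely coupled machines. On a loosely coupled machine, the relevant cost is the number of physical spins. Minor embedding of the dense formulation \cite{choi} takes $\Theta(D^2K^2)$ spins, and sharing within pairs changes only the constant.

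The closest later or related work is as follows. Park \textit{et al.} diagonalized the cost function by a matrix congruence \cite{park}; minor embedding then takes $\Theta(DK^2)$ spins. Iterative and adaptive methods use fewer bits but call the machine repeatedly \cite{castro,mucke,cavinato}, whereas we consider a single call. Auxiliary variables are known to make some combinatorial constraints sparse \cite{lucas,suda}. Treewidth arguments limit the embedding of a given coupling graph, and they suggest the exponents $2$ and $3/2$ in two and three dimensions \cite{klymko,kendon}. However, such arguments do not exclude a better formulation of the same continuous problem. We know of no earlier lower bound on the lattice size that covers arbitrary discretizations and auxiliary variables.

We propose a discretization in which all the continuous variables share each bit, and we prove that its size is optimal. In three dimensions, the method also removes most couplings between the bits, so it is asymptotically smaller than every minor embedding of the above formulations. In two dimensions, the construction is the congruence of Ref.~\cite{park} with unequal bit lengths, and the new result is that nothing smaller exists. Finally, we prove that the gain from correlations cannot be recovered by any formulation that ignores them. All the results are analytical.

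Several tools are borrowed. Allocating bits to principal directions is transform coding \cite{huang}. The removal of couplings adapts Toom's multiplication method \cite{toom}, and the sizes $K^2$ and $K^{3/2}$ are familiar from the theory of circuit layouts \cite{brent,preparata}. The lower bounds use shifted grids \cite{baker}, the counting of parametric optima \cite{fernandez,mulmuley}, the entropy argument for priority encoding \cite{albanese}, and the cut-and-paste method of communication complexity \cite{kushilevitz}.

Section~\ref{sec:basic} describes the machines, and Sec.~\ref{sec:regression} states what we require of a formulation. Section~\ref{sec:method} presents the proposed method. Section~\ref{sec:evaluation} proves the lower bounds. Section~\ref{sec:conclusion} gives the conclusion and the remaining issues.

\section{Basic Formulation for Annealing Machines}
\label{sec:basic}

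\subsection{QUBO formulation on a lattice}

A QUBO formulation on $n$ spins has the energy
\begin{align}
 E(\bm z)=Q_0+\sum_{i\le j}Q_{ij}z_iz_j,\qquad \bm z\in\{0,1\}^n .
\end{align}
A $\nu$-dimensional machine has $\kappa$ spins at each site of $\mathbb Z^\nu$. Two spins may be coupled if their sites differ by at most one in every coordinate. A formulation may use any finite set of spins, and $n$ counts only those used. We take $\nu\in\{2,3\}$ and write
\begin{align}
 \gamma=\frac{\nu}{\nu-1}.
\end{align}

Our lower bounds hold for every $\kappa$. Hence, they cover every periodic graph with couplers of bounded range, including the Chimera, Pegasus, Zephyr, and King's graphs. Our constructions assume $\kappa\ge4$. In two dimensions they use only embeddings of complete graphs, so they also work on the four graphs just named.

Logarithms and entropies have base two. Positive constants $c,C,C_1,K_0$ depend only on $\nu$ and $\kappa$, and constants in upper bounds may also depend on $\eta$ where it appears. We use the standard estimate that a ball of radius $R$ in $\mathbb R^p$ has volume at most
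\begin{align}
 (2\pi eR^2/p)^{p/2}.
 \label{eq:ball}
\end{align}

\subsection{Minor embedding}

Minor embedding replaces each binary variable with a connected chain of spins, held together by penalties $(z-z')^2$. Sufficiently strong penalties preserve the ground states and their energy \cite{choi}. One strength suffices for any family of problems with bounded coefficients.

A complete graph on $p$ vertices fits on $2p^2$ spins in two dimensions: vertex $i$ occupies row $i$ and column $i$ of a $p\times p$ square. Conversely, it needs $\Omega(p^2)$ spins in any fixed dimension, because each edge needs its own coupler.

\section{Linear Regression and QUBO Formulation}
\label{sec:regression}

\subsection{Linear regression problems}

For an input matrix $X$ and an output vector $\bm y$, put $A=X^{\mathrm T}X$ and $\bm h=X^{\mathrm T}\bm y$. The cost function is
\begin{align}
 f(\bm w)=\bm w^{\mathrm T}A\bm w-2\bm h^{\mathrm T}\bm w,\qquad \bm w\in\mathbb R^D .
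\end{align}
A minimizer $\bm w^*$ satisfies $A\bm w^*=\bm h$. The excess cost $f(\bm w)-f(\bm w^*)=\|X(\bm w-\bm w^*)\|^2$ is the squared change in the fitted values.

\subsection{Accuracy of a formulation}

Consider a family of regression problems. A \emph{formulation} for the family is a QUBO energy on a fixed set of spins whose coefficients are affine functions of $(A,\bm h)$. It is \emph{$\varepsilon$-accurate} if every problem in the family satisfies
\begin{align}
 \bigl|\min_{\bm z}E(\bm z)-f(\bm w^*)\bigr|\le\varepsilon .
 \label{eq:accurate}
\end{align}
The definition permits any encoding, any auxiliary variables, and real coefficients of unlimited precision.

Some restriction on the coefficients is necessary, since the host computer could otherwise write the answer into them. Affine dependence holds for the binary expansion, for pair sharing once the pairs are chosen, and for congruence once $A$ is fixed. Minor embedding preserves it.

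The Gibbs distribution proportional to $e^{-f/T}$, which is sampled in Ref.~\cite{furue}, has covariance $(T/2)A^{-1}$. Thus, knowing this covariance amounts to knowing $A$. We study two families.

\emph{Known correlations.} The matrix $A$ is fixed and positive definite, and $\bm h$ varies. The minimizer ranges over a box specified in Sec.~\ref{sec:basis}.

\emph{No correlations.} One formulation must serve all symmetric $A$ with $0\preceq A\preceq I$ and all $\bm h=A\bm w^*$ with $\bm w^*\in[-1,1]^D$. The $K$-bit binary expansion
\begin{align}
 w_i=2^{1-K}q_i+2^{-K}-1,\qquad q_i\in\{0,\dots,2^K-1\},
 \label{eq:naive}
\end{align}
is such a formulation. It is $D4^{-K}$-accurate, because every point of $[-1,1]$ is within $2^{-K}$ of a grid value.

\section{Proposed Discretization Method}
\label{sec:method}

\subsection{Problems with previous methods}

Sharing within disjoint pairs leaves at least half of the binary variables. For a generic $X$, every two of them are coupled. Hence, any minor embedding still has $\Omega(D^2K^2)$ spins.

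There are two sources of couplings. Different continuous variables interact through $A$, and the bits of a single variable interact through its square. We remove the first source by the choice of basis. We reduce the second by evaluating short auxiliary numbers.

\subsection{Choice of basis matrix}
\label{sec:basis}

Let $\bm\mu$ and $\Sigma$ be a mean and a positive definite covariance that describe where the minimizer is expected. They may be rough estimates from samples. Choose an orthogonal matrix $U$ with
\begin{align}
 A^{1/2}\Sigma A^{1/2}=U\,\mathrm{diag}(\lambda_1,\dots,\lambda_D)\,U^{\mathrm T},
\end{align}
where $\lambda_1\ge\dots\ge\lambda_D$, and put $V=A^{-1/2}U$. We write $\bm w=\bm\mu+V\hat{\bm x}$ and $\bm w^*=\bm\mu+V\bm x$. Since $V^{\mathrm T}AV=I$, we have $\bm x=V^{\mathrm T}(\bm h-A\bm\mu)$ and
\begin{align}
 f(\bm w)-f(\bm\mu)=\|\hat{\bm x}\|^2-2\bm x\cdot\hat{\bm x}.
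 \label{eq:white}
\end{align}
The term $f(\bm\mu)$ is affine in $\bm h$ and can be absorbed in $Q_0$, so we drop it. The minimum cost is then $-\|\bm x\|^2$, and the excess cost is $\|\hat{\bm x}-\bm x\|^2$.

The family with known correlations consists of all the problems with
\begin{align}
 \bm x\in\mathcal X=\prod_{i=1}^D[-a_i,a_i],\qquad a_1\ge\dots\ge a_D>0 .
\end{align}
A natural choice for $a_i$ is a fixed multiple of $\sqrt{\lambda_i}$, but the results hold for any $a_i$.

Given $\varepsilon>0$, let $d\ge0$ be the smallest integer with $\sum_{i>d}a_i^2\le2\varepsilon$. We set $K_i=0$ for $i>d$ and
\begin{align}
 K_i=\max\Bigl\{0,\Bigl\lceil\log\frac{a_i}{\rho}\Bigr\rceil\Bigr\},\qquad \rho=\sqrt{\frac{\varepsilon}{d}},
 \label{eq:allocation}
\end{align}
for $i\le d$. The discretization is
\begin{align}
 \hat x_i=a_i\bigl(2^{1-K_i}q_i+2^{-K_i}-1\bigr),
 \label{eq:encoding}
\end{align}
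where $q_i\in\{0,\dots,2^{K_i}-1\}$ is written in binary. Each bit of $q_i$ moves $\bm w$ along the $i$-th column of $V$. In this sense, all the continuous variables share it.

\subsection{Reduction of couplings between bits}

\begin{lemma}
\label{lem:toom}
Fix $\eta>0$. Let $\bm q\in\{0,\dots,2^K-1\}^D$ be given by its $DK$ bits, and let $G$ be a symmetric matrix. There are quadratic polynomials $P$ and $W$ in these bits and auxiliary bits with the following properties.
\begin{enumerate}
\item[(i)] $P$ is independent of $G$ and takes nonnegative integer values. For each $\bm q$, it vanishes for some values of the auxiliary bits.
\item[(ii)] $W$ is linear in $G$, and $W=\bm q^{\mathrm T}G\bm q$ whenever $P=0$.
\item[(iii)] Their joint coupling graph has a minor embedding in the three-dimensional machine with $O((DK)^{3/2}+D^2K^{1+\eta})$ spins.
\end{enumerate}
\end{lemma}

\begin{proof}
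\emph{Polynomials.} Fix an even integer $m\ge4$, and put $k=m^3/2$ and $b=\lceil K/k\rceil$. Split the bits into $k$ groups, so that $\bm q=\sum_{j<k}2^{jb}\bm u_j$ with $\bm u_j\in\{0,\dots,2^b-1\}^D$. Define $\bm p(t)=\sum_{j<k}t^j\bm u_j$. The polynomial $\bm p(t)^{\mathrm T}G\bm p(t)$ has degree at most $2k-2$. Hence,
\begin{align}
 \bm q^{\mathrm T}G\bm q=\sum_{t=0}^{2k-2}L_t(2^b)\,\bm p(t)^{\mathrm T}G\bm p(t),
 \label{eq:toom}
\end{align}
where $L_t$ are the Lagrange basis polynomials for the nodes $0,\dots,2k-2$.

At these nodes, each component of $\bm p(t)$ is a nonnegative integer below $2^b(2k)^k$, so it has $b+O(1)$ bits. It is a sum of $O(1)$ shifted copies of components of the $\bm u_j$. Ripple-carry addition computes all the $\bm p(t)$ with $O(DK)$ full adders, and each bit enters $O(1)$ of them. A full adder is enforced by the penalty $(z_1+z_2+z_3-z_4-2z_5)^2$. Copies and constant zeros are enforced by $(z-z')^2$ and $z$. We add all these penalties to $P$.

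We apply the same step to each of the $2k-1<m^3$ quadratic forms in Eq.~\eqref{eq:toom}, down to the level $J=\lceil\log K/\log k\rceil$. The numbers at level $j$ have $K^{(j)}\le K/k^j+O(1)$ bits. At level $J$, we expand each form directly in its $O(D)$ bits. The sum of these expansions, multiplied by their accumulated Lagrange weights, is $W$. The weights are carried by the coupling constants and need no spins. This proves (i) and (ii).

\emph{Last level.} Each form at level $J$ is realized in a box whose input chains reach distinct sites of the bottom face. We need a complete graph on $p=O(D)$ vertices. Label the vertices $(\alpha,i)$ with $\alpha\le\lceil p^{1/3}\rceil$ and $i\le\lceil p^{2/3}\rceil$. The vertex $(\alpha,i)$ has two vertical chains, over the sites $(\alpha,i)$ and $(i,\alpha)$.

Reserve one horizontal layer for each pair $\alpha\le\alpha'$. In that layer, $(\alpha,i)$ occupies the line with second coordinate $i$, and $(\alpha',i')$ occupies the line with first coordinate $i'$. Each line meets a vertical chain of its owner, and the two lines cross. The layer $(\alpha,\alpha)$ joins the two chains of each vertex $(\alpha,i)$. The box has sides $O(D^{2/3})$ and at most four spins per site.

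\emph{Routing.} Suppose that the vertices of a graph of bounded degree lie at distinct sites of an $s\times s$ square. Extend each vertex to a vertical chain, and orient the edges arbitrarily. Assign heights to the edges so that edges of equal height start in different rows and end in different columns. Each edge conflicts with $O(s)$ others, so a greedy assignment uses $O(s)$ heights. At its height, an edge follows the row of its start and then the column of its end. This embeds the graph in a slab of height $O(s)$ with at most three spins per site.

\emph{Recursion.} A box of level $j<J$ consists of $m$ stacked tiers. Each tier is a routing slab that carries an $m\times m$ array of boxes of level $j+1$. The slab contains the adders for these boxes. Each output bit lies directly below the input chain that it feeds and is joined to that chain. The input bits of level $j$ and the other adder bits occupy $O(DK^{(j)})$ sites beside the array. The chains of the input bits continue upward through all the tiers.

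The side $s_j$ and the height $h_j$ of a box therefore satisfy
\begin{align}
 s_j&\le ms_{j+1}+O\bigl(\sqrt{DK^{(j)}}\bigr),\\
 h_j&\le mh_{j+1}+O(s_j),
\end{align}
with $s_J,h_J=O(D^{2/3})$. Since $m<\sqrt k$, summing the geometric series gives
\begin{align}
 s_j&=O\bigl(\sqrt{DK/k^j}+m^{J-j}D^{2/3}\bigr),\\
 h_0&=O\bigl(\sqrt{DK}+(J+1)m^JD^{2/3}\bigr).
\end{align}
Now $m^J=O(K^{\log m/\log k})$, and the exponent tends to $1/3$ as $m$ grows. For a sufficiently large constant $m$, the volume $s_0^2h_0$ satisfies (iii).
\end{proof}

For $D=1$ and $\eta=1/2$, the lemma represents the square of a $K$-bit number with $O(K^{3/2})$ spins.

\subsection{Procedure to obtain the reduced formulation}

With known correlations, the procedure is as follows.
\begin{enumerate}
\item[(i)] Compute $V$ and choose the half-widths $a_i$.
\item[(ii)] Determine the bit lengths by Eq.~\eqref{eq:allocation}, and substitute Eq.~\eqref{eq:encoding} into Eq.~\eqref{eq:white}.
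\item[(iii)] Embed each $q_i^2$ separately. Use a complete graph for $\nu=2$ and Lemma~\ref{lem:toom} for $\nu=3$.
\end{enumerate}
Without correlations, we substitute Eq.~\eqref{eq:naive} into $f$ and apply step (iii) to the whole form $\bm q^{\mathrm T}A\bm q$.

\begin{theorem}
\label{thm:upper}
(a) With known correlations, the procedure gives a $3\varepsilon$-accurate formulation with
\begin{align}
 n\le C\sum_iK_i^\gamma .
\end{align}
Every ground state gives a vector $\bm w$ with excess cost at most $3\varepsilon$.

(b) Without correlations, it reproduces the minimizers and the minimum of the $K$-bit binary expansion exactly. It has $n\le2D^2K^2$ for $\nu=2$, and
\begin{align}
 n=O\bigl((DK)^{3/2}+D^2K^{1+\eta}\bigr)
\end{align}
for $\nu=3$ and any fixed $\eta>0$.
\end{theorem}

\begin{proof}
In both cases, the cost is a quadratic form in $\bm q$ plus terms of degree at most one in the bits. When Lemma~\ref{lem:toom} is used, we replace the form by $W$ and add $\Lambda P$. We take $\Lambda$ larger than the total variation of all the other terms over the states and the bounded family of problems. Every ground state then has $P=0$, and its energy equals the cost. Minor embedding preserves this property, and the coefficients remain affine in the data. The spin counts follow from Sec.~\ref{sec:basic} and Lemma~\ref{lem:toom}.

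In case (a), the nearest grid point has error at most $a_i2^{-K_i}$ in coordinate $i$. Its excess cost is at most $d\rho^2+\sum_{i>d}a_i^2\le3\varepsilon$.
\end{proof}

Part (b) needs no matrix factorization, and its proof does not use $A\succeq0$. Hence, it also applies to the binary expansion of a nonconvex quadratic problem on a box.

\section{Theoretical Evaluation}
\label{sec:evaluation}

\subsection{Performance in variable reduction}

\begin{theorem}
\label{thm:known}
With known correlations, every $\varepsilon$-accurate formulation on a $\nu$-dimensional machine satisfies
\begin{align}
 n\ge c\sum_iK_i^\gamma,
\end{align}
where the $K_i$ are given by Eq.~\eqref{eq:allocation}.
\end{theorem}

Thus, the proposed method is optimal for every $D$, every set of half-widths, and every $\varepsilon$, up to a constant factor in $n$ and a factor of three in the error.

\begin{theorem}
\label{thm:free}
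Let $D\ge2$ and $K\ge3\log D+K_0$. Without correlations, every $D4^{-K}$-accurate formulation on a $\nu$-dimensional machine satisfies
\begin{align}
 n\ge c\left[(DK)^\gamma+\frac{D^2K}{\log D}\right].
\end{align}
\end{theorem}

This matches Theorem~\ref{thm:upper}(b) up to a constant for $\nu=2$, and up to a factor $O(K^\eta\log D)$ for $\nu=3$. Table~\ref{tb:compare} summarizes the results.

\begin{table*}[t]
\caption{Number of physical spins. Previous methods use $K$ bits for every variable. The bounds without correlations are matched in the range of Theorem~\ref{thm:free}.}
\label{tb:compare}
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & $\nu=2$ & $\nu=3$\\ \hline
Binary expansion \cite{date} or pair sharing \cite{furue}, minor embedded & $\Theta(D^2K^2)$ & $\Theta(D^2K^2)$\\
Congruence \cite{park}, minor embedded & $\Theta(DK^2)$ & $\Theta(DK^2)$\\
Known correlations: proposed method & $O(\sum_iK_i^2)$ & $O(\sum_iK_i^{3/2})$\\
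Known correlations: any formulation & $\Omega(\sum_iK_i^2)$ & $\Omega(\sum_iK_i^{3/2})$\\
No correlations: Theorem~\ref{thm:upper}(b) & $O(D^2K^2)$ & $O((DK)^{3/2}+D^2K^{1+\eta})$\\
No correlations: any formulation & $\Omega(D^2K^2)$ & $\Omega((DK)^{3/2}+D^2K/\log D)$
\end{tabular}
\end{ruledtabular}
\end{table*}

We can compare the two settings on the same problems. Fix $0\prec A\preceq I$, and take $\bm\mu=\bm0$ and $a_i=\sqrt D$. The box $\mathcal X$ then covers every $\bm w^*\in[-1,1]^D$. For accuracy $D4^{-K}$, Eq.~\eqref{eq:allocation} gives $K_i\le K+\frac12\log D+O(1)$. In the range of Theorem~\ref{thm:free}, the proposed method therefore uses $O(DK^\gamma)$ spins. It is smaller than every formulation without correlations by a factor $\Omega(D)$ in two dimensions and $\Omega(\sqrt D)$ in three.

The saving is larger when the correlations are strong. For example, if $a_i=2^{-i}$ and $\varepsilon=4^{-K}$, then $O(K^{\gamma+1})$ spins suffice for every $D$.

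\subsection{Number of ground states}

For integers $\ell\ge1$ and $t$, let $S(\ell,t)$ be the set of used spins with at least one coordinate congruent to $t$ modulo $\ell$. These spins form walls. The other spins lie in boxes of side $\ell-1$, and different boxes are not coupled. Each spin belongs to at most $\nu$ of the sets with $0\le t<\ell$, so
\begin{align}
 \sum_{t=0}^{\ell-1}|S(\ell,t)|\le\nu n .
 \label{eq:walls}
\end{align}

\begin{lemma}
\label{lem:count}
Let the coefficients be affine in $\bm\theta\in\mathbb R^p$. Let $r\ge\max(n,p)$, and let $\ell$ be a power of two. Fix the spins in $S(\ell,t)$. There is a set $\mathcal Z$ of completions that contains a minimum-energy completion for every $\bm\theta$ and satisfies
\begin{align}
 \log|\mathcal Z|\le p\left[C_1\ell^{\nu-1}+\log\ell\cdot\log\frac{2er}{p}\right].
\end{align}
\end{lemma}

\begin{proof}
Call the boxes left by $S(2^j,t)$ the boxes of level $j$. Such a box has $O(2^{j(\nu-1)})$ spins on its surrounding walls. It also has $O(2^{j(\nu-1)})$ spins on its central cross, which is its intersection with $S(2^{j-1},t)$. Removing the cross leaves boxes of level $j-1$, and the boxes of level zero are empty.

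We use dynamic programming for $j=1,\dots,\log\ell$. For each nonempty box and each state of its walls, we minimize the sum of the terms that touch the box. We do so by trying every state of the cross and inserting the minimizers already chosen for the smaller boxes. Ties are broken in a fixed order.

Once the choices below level $j$ are fixed, every candidate energy at level $j$ is affine in $\bm\theta$. The choices at level $j$ are determined by the signs of the pairwise differences of candidates. The number of these differences is at most $m_j=r\,2^{C2^{j(\nu-1)}}$.

The number of sign patterns of $m\ge p$ affine functions on $\mathbb R^p$ is at most $\sum_{i\le p}2^i\binom mi\le(2em/p)^p$; this is the standard bound on the faces of a hyperplane arrangement. Hence, the dynamic program has at most $\prod_j(2em_j/p)^p$ outputs. Taking logarithms and summing the geometric series proves the lemma.
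\end{proof}

For equal half-widths, the lemma already gives a lower bound that does not require Eq.~\eqref{eq:accurate}.

\begin{proposition}
\label{prop:decoder}
Let all $a_i=a$ and $K\ge K_0$, and let the coefficients be affine in $\bm x$. Suppose that some fixed map, linear or not, sends every ground state to a point $\hat{\bm x}$ with $\|\hat{\bm x}-\bm x\|^2\le Da^24^{-K}$. Then $n\ge cDK^\gamma$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:ball}, one state serves at most a fraction $2^{-D(K-2)}$ of $\mathcal X$. We may assume $n\le DK^2$. Let $\ell$ be the largest power of two with $C_1\ell^{\nu-1}\le K/8$, and choose $t$ with $|S(\ell,t)|\le\nu n/\ell$. Apply Lemma~\ref{lem:count} with $p=D$ and $r=DK^2$ to every state of these walls. We obtain
\begin{align}
 D(K-2)\le\frac{\nu n}{\ell}+\frac{DK}{8}+O(D\log^2K).
\end{align}
For large $K_0$, this gives $\nu n\ge\ell DK/2\ge cDK^\gamma$.
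\end{proof}

\subsection{Lower bound with known correlations}

For unequal bit lengths, we must show that directions of different scales cannot reuse the same spins. We add their costs by an entropy argument.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Put $g(\bm z;\bm x)=E(\bm z;\bm x)+\|\bm x\|^2$. On $\mathcal X$, we have $g\ge-\varepsilon$ for every state and $g\le\varepsilon$ for a ground state. Since $E$ is affine in $\bm x$,
\begin{align}
 g(\bm z;\bm x+\bm v)+g(\bm z;\bm x-\bm v)=2g(\bm z;\bm x)+2\|\bm v\|^2 .
 \label{eq:second}
\end{align}
Let $r$ be the number of used spins plus the number of used couplers. Then $n\le r\le Cn$.

\emph{Step 1: $d\le r$.} We may assume $r<D$. The $r$ coefficients other than $Q_0$ are constant on a linear subspace of dimension at least $D-r$. Let $\bm v$ be a vertex of the intersection of this subspace with $\mathcal X$. At least $D-r$ coordinates satisfy $|v_i|=a_i$, so $\|\bm v\|^2\ge\sum_{i>r}a_i^2$.

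The problems at $\bm0$ and $\pm\bm v$ differ only in $Q_0$ and have a common ground state. Equation~\eqref{eq:second} gives $2\|\bm v\|^2\le4\varepsilon$. Hence, $d\le r$ by the definition of $d$.

\emph{Step 2: groups of directions.} For $k=1,2,4,\dots$, let $I_k=\{i:k<K_i\le2k\}$ and $d_k=|I_k|$. For a large constant $k_0$, call $k$ \emph{heavy} if $k\ge k_0$ and $d_k\ge r/k^3$. The directions outside the heavy groups contribute at most
\begin{align}
 r(2k_0)^2+\sum_k\frac{r}{k^3}(2k)^2=O(n)
\end{align}
to $\sum_iK_i^\gamma$. It remains to prove $\sum_{k\ \mathrm{heavy}}d_kk^\gamma=O(n)$.

Note that $a_i>2^k\rho$ for $i\in I_k$. For each heavy $k$, let the coordinates in $I_k$ form a random vector $\bm\xi_k$, uniform on the centered cube of side $2^k\rho$. These vectors are independent, and the other coordinates of $\bm x$ are zero. Let $Z$ be the lexicographically first ground state at $\bm x$. We write $\bm\xi_{>k}$ for the heavy groups with larger index and $Z_S$ for the spins in $S$.

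\emph{Step 3: the walls carry information.} Let $\ell_k$ be the largest power of two with $C_1\ell_k^{\nu-1}\le k/8$. For every heavy $k$ and every $S=S(\ell_k,t)$, we claim that the conditional mutual information satisfies
\begin{align}
 I(\bm\xi_k;Z_S\mid\bm\xi_{>k})\ge d_kk/4 .
 \label{eq:information}
\end{align}

Let $\bm v$ be the part of $\bm x$ in the groups with smaller index. Those indices are at most $k/2$, so $\|\bm v\|^2\le d\,2^{k-2}\rho^2=2^{k-2}\varepsilon$. Both $\bm x\pm\bm v$ lie in $\mathcal X$. Equation~\eqref{eq:second} gives
\begin{align}
 g(Z;\bm x-\bm v)\le(3+2^{k-1})\varepsilon\le2^k\varepsilon .
\end{align}

Now fix $\bm\xi_{>k}$ and $Z_S$. The point $\bm x-\bm v$ then depends only on $\bm\xi_k$. Apply Lemma~\ref{lem:count} with $\bm\theta=\bm\xi_k$ and $p=d_k$. Since $Z$ is a completion of $Z_S$, some $\bm z\in\mathcal Z$ also satisfies $g(\bm z;\bm x-\bm v)\le2^k\varepsilon$.

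Suppose that one state $\bm z$ satisfies this inequality at two values $\bm\xi,\bm\xi'$ of $\bm\xi_k$. Equation~\eqref{eq:second} at their midpoint gives $\|\bm\xi-\bm\xi'\|^2\le2^{k+3}\varepsilon$. Thus, given $\bm\xi_{>k}$ and $Z_S$, the vector $\bm\xi_k$ lies in a union of $|\mathcal Z|$ balls of squared radius $2^{k+3}\varepsilon$. By Eq.~\eqref{eq:ball} and $d/d_k\le r/d_k\le k^3$, each ball has volume at most $(140k^32^k\rho^2)^{d_k/2}$.

Differential entropy is at most the logarithm of the volume of the support. Given only $\bm\xi_{>k}$, the entropy of $\bm\xi_k$ is $d_k\log(2^k\rho)$. Therefore, the left-hand side of Eq.~\eqref{eq:information} is at least
\begin{align}
 d_k\left[\frac k2-\frac12\log(140k^3)-\frac k8-\log\ell_k\cdot\log(2ek^3)\right].
\end{align}
The logarithmic terms are $O(\log^2k)$, so a large $k_0$ proves the claim.

\emph{Step 4: adding the scales.} For a random variable $Y$, define
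\begin{align}
 \phi(\ell\mid Y)=\sum_{t=0}^{\ell-1}H(Z_{S(\ell,t)}\mid Y),
\end{align}
where $H$ is the conditional entropy. Equation~\eqref{eq:walls} gives $0\le\phi\le\nu n$. Since $S(\ell/2,t)=S(\ell,t)\cup S(\ell,t+\ell/2)$, subadditivity gives $\phi(\ell/2\mid Y)\le\phi(\ell\mid Y)$.

Summing Eq.~\eqref{eq:information} over $t$ yields
\begin{align}
 \phi(\ell_k\mid\bm\xi_{>k})-\phi(\ell_k\mid\bm\xi_{\ge k})\ge\ell_kd_kk/4 .
\end{align}
If $k'$ is the next smaller heavy index, then $\bm\xi_{>k'}=\bm\xi_{\ge k}$ and $\ell_{k'}\le\ell_k$. Hence, $\phi(\ell_{k'}\mid\bm\xi_{>k'})\le\phi(\ell_k\mid\bm\xi_{\ge k})$, and the inequalities telescope:
\begin{align}
 \nu n\ge\sum_{k\ \mathrm{heavy}}\frac{\ell_kd_kk}{4}\ge c\sum_{k\ \mathrm{heavy}}d_kk^\gamma .
\end{align}
This completes the proof.
\end{proof}

\subsection{Lower bound without correlations}

Counting ground states is not enough here, because the binary expansion has only $2^{DK}$ of them. We instead exchange parts of two ground states. The exchange shows that each part of the machine must contribute a nearly scalar multiple of the whole solution. This is impossible if all the cuts are small.

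\begin{proof}[Proof of Theorem~\ref{thm:free}]
Put $\varepsilon=D4^{-K}$, which is at most $1/16$ for large $K_0$. In this proof, $\bm x$ denotes the minimizer $\bm w^*$. Write
\begin{align}
 E(\bm z;A,\bm h)=E_0(\bm z)+\mathrm{tr}[AM(\bm z)]-2\bm h\cdot\bm m(\bm z),
\end{align}
where $M(\bm z)$ is symmetric. Each of $E_0$, $M$, and $\bm m$ is a sum of contributions from the individual terms of the QUBO energy. Define
\begin{align}
 g(\bm z;A,\bm x)=E(\bm z;A,A\bm x)+\bm x^{\mathrm T}A\bm x .
\end{align}
Accuracy implies $g\ge-\varepsilon$ throughout the family.

\emph{Step 1: reference states.} For $\bm x\in\Omega=[-1/2,1/2]^D$, let $\bm z_{\bm x}$ be the lexicographically first ground state at $(A,\bm h)=(I/2,\bm x/2)$. The function $g$ is affine in $A$, and $I/2$ is the midpoint of $A$ and $I-A$. Hence,
\begin{align}
 -\varepsilon\le g(\bm z_{\bm x};A,\bm x)\le3\varepsilon
 \label{eq:leaf}
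\end{align}
for all $0\preceq A\preceq I$.

As a function of $\bm x'$, the quantity $g(\bm z_{\bm x};I,\bm x')$ is $\|\bm x'-\bm m(\bm z_{\bm x})\|^2$ plus a constant. Move $\bm x'$ from $\bm x$ by the distance $2\sqrt\varepsilon\le1/2$ in the direction of $\bm m(\bm z_{\bm x})$. The inequality $g\ge-\varepsilon$ becomes $3\varepsilon-4\sqrt\varepsilon\|\bm m(\bm z_{\bm x})-\bm x\|+4\varepsilon\ge-\varepsilon$. Thus,
\begin{align}
 \|\bm m(\bm z_{\bm x})-\bm x\|\le2\sqrt\varepsilon .
 \label{eq:mean}
\end{align}

\emph{Step 2: the bound $D^2K/\log D$.} Compare Eq.~\eqref{eq:leaf} at $A=0$ and $A=\bm u\bm u^{\mathrm T}$ for unit vectors $\bm u$. With Eq.~\eqref{eq:mean} and $\|\bm x\|\le\sqrt D/2$, we obtain
\begin{align}
 \|M(\bm z_{\bm x})-\bm x\bm x^{\mathrm T}\|_{\mathrm{op}}\le4\varepsilon+2\sqrt{D\varepsilon}\le3D2^{-K}.
\end{align}
Every $G$ with $0\preceq G\preceq I/4$ equals $\sum_{j=1}^D\bm x_j\bm x_j^{\mathrm T}$, where the columns $\bm x_j$ of $G^{1/2}$ lie in $\Omega$. Hence, $G$ is within $3D^22^{-K}$ of $\sum_jM(\bm z_{\bm x_j})$ in operator norm.

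The last sum is determined by how often each of the $r\le Cn$ nonconstant monomials equals one. It therefore takes at most $(D+1)^r$ values. The matrices $G$ form an operator-norm ball of radius $1/8$ in dimension $D(D+1)/2$. Comparing volumes gives
\begin{align}
 r\log(D+1)\ge\frac{D(D+1)}{2}\log\frac{2^K}{24D^2}.
\end{align}
The last logarithm is at least $K/3$ for large $K_0$. Thus, $n\ge cD^2K/\log D$.

\emph{Step 3: a sweep with small cuts.} Put $\ell=\lceil n^{1/\nu}\rceil$, and choose walls $S$ with spacing $\ell$ and $|S|\le\nu n/\ell$. List the spins of $S$ first. Then list the boxes one after another, each slice by slice. In any initial part of the list, a spin with a later neighbor lies in $S$ or in one of the last two slices.

Cut the list into $L\le\ell$ consecutive segments of at most $\lceil n/\ell\rceil$ spins. Assign each energy term to the segment of its last spin, and assign $Q_0$ to the first segment. Let $B_t$ consist of segment $t$ and all the earlier spins that have a neighbor in segment $t$ or later. Then
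\begin{align}
 s:=\max_t|B_t|\le Cn^{1/\gamma}.
 \label{eq:bags}
\end{align}
The terms of segment $t$ involve only spins in $B_t$. A spin that occurs both in a term of the first $t$ segments and in a later term belongs to $B_t\cap B_{t+1}$.

Let $\bm m_t(\bm z)$ be the contribution of the first $t$ segments to $\bm m(\bm z)$, and put
\begin{align}
 \bm a_t(\bm x,\bm y)=\bm m_t(\bm z_{\bm y})-\bm m_t(\bm z_{\bm x}).
\end{align}

\emph{Step 4: exchanging parts.} Let $1\le t<L$ and $\bm x,\bm y\in\Omega$. Suppose that $\bm z_{\bm x}$ and $\bm z_{\bm y}$ agree on $B_t\cap B_{t+1}$, and that $\bm v=\bm y-\bm x$ has length at least $8\sqrt\varepsilon$. We claim that $\bm a=\bm a_t(\bm x,\bm y)$ satisfies
\begin{align}
 \mathrm{dist}(\bm a,\mathbb R\bm v)\le6\sqrt\varepsilon .
 \label{eq:parallel}
\end{align}

Let $\Delta(A,\bm h)$ be the energy of the first $t$ segments in $\bm z_{\bm y}$ minus that in $\bm z_{\bm x}$. Exchanging the spins of these terms produces two states with energies $E(\bm z_{\bm x})+\Delta$ and $E(\bm z_{\bm y})-\Delta$. Both states satisfy $g\ge-\varepsilon$. By Eq.~\eqref{eq:leaf},
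\begin{align}
 \Delta(A,A\bm x)\ge-4\varepsilon,\qquad\Delta(A,A\bm y)\le4\varepsilon .
\end{align}
The difference of the left-hand sides is $2\bm a^{\mathrm T}A\bm v$, so $\bm a^{\mathrm T}A\bm v\ge-4\varepsilon$.

Take $A=\bm u\bm u^{\mathrm T}$, where $\bm u$ is a unit eigenvector of $(\bm a\bm v^{\mathrm T}+\bm v\bm a^{\mathrm T})/2$ for its smallest eigenvalue. This eigenvalue is $(\bm a\cdot\bm v-\|\bm a\|\|\bm v\|)/2$. Hence,
\begin{align}
 \|\bm a\|\|\bm v\|-\bm a\cdot\bm v\le8\varepsilon .
\end{align}
The same inequality holds for the contribution $\bm b$ of the remaining segments. Equation~\eqref{eq:mean} gives $\|\bm a+\bm b-\bm v\|\le4\sqrt\varepsilon$. Adding the two inequalities, we find
\begin{align}
 \|\bm a\|+\|\bm b\|\le\|\bm v\|+4\sqrt\varepsilon+\frac{16\varepsilon}{\|\bm v\|}\le2\|\bm v\|.
\end{align}
With $a_\parallel=\bm a\cdot\bm v/\|\bm v\|$, the squared distance in Eq.~\eqref{eq:parallel} is
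\begin{align}
 (\|\bm a\|-a_\parallel)(\|\bm a\|+a_\parallel)\le\frac{8\varepsilon}{\|\bm v\|}\,4\|\bm v\|=32\varepsilon .
\end{align}
This proves the claim.

\emph{Step 5: choice of points.} For each $t$, partition $\Omega$ according to the state of $\bm z_{\bm x}$ on $B_t$. The classes of volume below $2^{-s}/(2L)$ have total volume at most $1/(2L)$. Hence, we can fix a point $\bm x$ whose class has volume at least $2^{-s}/(2L)$ for every $t$. Define $\beta\le1/10$ by
\begin{align}
 (10\beta)^{D-1}=\frac{2^{-s}}{2L}.
 \label{eq:beta}
\end{align}

The points of $\Omega$ within distance $\beta\sqrt D$ of a line lie in a cylinder of length $\sqrt D$. By Eq.~\eqref{eq:ball}, their volume is at most
\begin{align}
 \sqrt{eD}\,(\sqrt{2\pi e}\,\beta)^{D-1}\le(2e\sqrt\pi\,\beta)^{D-1}<(10\beta)^{D-1}.
\end{align}
We can therefore choose $\bm y_1,\dots,\bm y_L$ in turn as follows. The state $\bm z_{\bm y_t}$ agrees with $\bm z_{\bm x}$ on $B_t$, and $\bm y_t$ is at distance at least $\beta\sqrt D$ from the line through $\bm x$ and $\bm y_{t-1}$. For $t=1$, we use any line through $\bm x$.

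The vectors $\bm v_t=\bm y_t-\bm x$ have lengths between $\beta\sqrt D$ and $\sqrt D$. The sine of the angle between $\bm v_t$ and $\bm v_{t+1}$ is at least $\beta$. Thus, each of these two vectors is at distance at least $\beta^2\sqrt D$ from the span of the other.

\emph{Step 6: contradiction for small cuts.} Suppose that $\beta^2>36L2^{-K}$. Then the sides of each triangle $\bm x,\bm y_t,\bm y_{t+1}$ are longer than $8\sqrt\varepsilon$. Define
\begin{align}
 \omega_t=\frac{\bm a_t(\bm x,\bm y_t)\cdot\bm v_t}{\|\bm v_t\|^2}.
\end{align}
The terms of segment $t$ are equal in $\bm z_{\bm x}$ and $\bm z_{\bm y_t}$. Hence, $\omega_1=0$ and $\bm a_{t+1}(\bm x,\bm y_{t+1})=\bm a_t(\bm x,\bm y_{t+1})$. Equation~\eqref{eq:mean} gives $\omega_L\ge1-4\cdot2^{-K}/\beta$.

For $t<L$, the three states of the triangle agree on $B_t\cap B_{t+1}$. Moreover,
\begin{align}
 \bm a_t(\bm x,\bm y_{t+1})-\bm a_t(\bm x,\bm y_t)=\bm a_t(\bm y_t,\bm y_{t+1}).
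\end{align}
Applying Eq.~\eqref{eq:parallel} to all three sides gives a number $\omega$ with
\begin{align}
 \|(\omega_{t+1}-\omega)\bm v_{t+1}-(\omega_t-\omega)\bm v_t\|\le18\sqrt\varepsilon .
\end{align}
Take the components orthogonal to $\bm v_t$ and to $\bm v_{t+1}$ in turn. Both $|\omega_{t+1}-\omega|$ and $|\omega_t-\omega|$ are then at most $18\cdot2^{-K}/\beta^2$. Summing over $t$ gives $1\le36L2^{-K}/\beta^2$, which is a contradiction.

Therefore, $\beta^2\le36L2^{-K}$. By Eq.~\eqref{eq:beta},
\begin{align}
 s+\log(2L)\ge\frac{D-1}{2}\bigl[K-\log(3600L)\bigr].
\end{align}
We may assume $n\le(DK)^\gamma$, so that $L\le DK$. The bracket is then at least $K/2$ for large $K_0$. The left-hand side is $O(n^{1/\gamma})$ by Eq.~\eqref{eq:bags}. Hence, $n\ge c(DK)^\gamma$. Together with Step 2, this proves the theorem.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We determined the number of spins needed to discretize linear regression on a locally connected annealing machine. For the two issues raised in Ref.~\cite{furue}, the answers are as follows.
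\begin{itemize}
\item[1.] Sharing bits along principal directions, with the lengths in Eq.~\eqref{eq:allocation}, is optimal up to constants. No other combination of variables is asymptotically smaller.
\item[2.] With known correlations, a direction with $K_i$ bits costs $\Theta(K_i^2)$ spins in two dimensions and $\Theta(K_i^{3/2})$ in three. Without correlations, minor embedding is optimal at high precision in two dimensions, but it is far from optimal in three.
\end{itemize}

The results concern the size of a formulation and say nothing about annealing time. The constants in Lemma~\ref{lem:toom} are large, so its advantage is asymptotic. As in the binary expansion, the coefficients span a range exponential in $K$. Once $A$ has been diagonalized, unconstrained regression is also easy on a conventional computer; in that setting, it serves as a benchmark for discretization. Theorem~\ref{thm:upper}(b) needs no such preprocessing.

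Three issues remain. First, we have not determined the optimal size when $A$ is known only roughly. Second, Theorem~\ref{thm:free} requires $K\ge3\log D+K_0$, and it leaves a factor $K^\eta\log D$ open in three dimensions. Third, apart from Proposition~\ref{prop:decoder}, our lower bounds assume an accurate ground-state energy. We do not know whether an accurate decoded solution alone implies the same bounds.

\end{document}
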